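\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title[Steady solitons with linear curvature decay]{A sharp dichotomy for gradient steady Ricci solitons with linear curvature decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C25; Secondary: 53E20, 53C23}
\keywords{Ricci flow, steady Ricci solitons, curvature decay, collapsing}

\begin{abstract}
We study steady Ricci solitons whose curvature decays at least linearly, in all dimensions and without a sign condition on the curvature. We prove that the decay is exactly linear or exactly exponential if and only if the potential function is bounded below, and we determine the optimal constant in the gap between the two rates. Under positive Ricci curvature, we show that the exponent of volume growth is $\frac{n+1}{2}$ or $\frac n2$, and that the second value occurs only in even dimensions.
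\end{abstract}
\maketitle

\section{Introduction}

Munteanu, Sung and Wang \cite{MSW} conjectured that \textit{if the curvature of a steady Ricci soliton tends to zero at infinity, then it decays either exactly linearly or exactly exponentially}. In this paper a steady soliton $(M^n,g,f)$ is always complete, connected and not Ricci flat, and it is normalized by
$$\Ric={\rm Hess}\,f,\qquad R+|\nabla f|^2=1.$$
We write $\rho$ for the distance from a fixed point $x_0$.

Deng and Zhu \cite[Theorem 1.1]{DZ1} proved that if the sectional curvature is nonnegative and $R\le C/\rho$, then the universal cover is the product of a Euclidean space with either the cigar or a soliton of positive Ricci curvature and exactly linear decay. Chan and Zhu \cite{CZ} studied the conjecture under the condition
\begin{align}\label{decay}
|\Rm|(x)\le \frac{A}{\rho(x)},\quad\forall~\rho(x)\ge r_0.
\end{align}
They proved it when $n=4$ and $f$ is proper. For $n\ge5$ they needed in addition that $\Ric\ge0$ outside a compact set, or that $|\Ric|\le CR$. Recently Han, Hebbar and Sesum \cite{HHS} disproved the general conjecture by four-dimensional examples which do not satisfy (\ref{decay}).

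Our first result settles the conjecture under (\ref{decay}).

\begin{theo}\label{main}
Let $(M^n,g,f)$ be a steady soliton satisfying (\ref{decay}). Then exactly one of the following holds.

(i) $f$ is bounded below, and near infinity both $R$ and $|\Rm|$ lie between $C^{-1}e^{-\rho}$ and $Ce^{-\rho}$.

(ii) $f$ is bounded below, and near infinity both $R$ and $|\Rm|$ lie between $C^{-1}\rho^{-1}$ and $C\rho^{-1}$.

(iii) $f$ is not bounded below, $\liminf_{x\to\infty}\rho|\Rm|=0$, and $\limsup_{x\to\infty}\rho^NR>0$ for some $N$. In particular, neither rate of decay holds.

All three cases occur in every dimension $n\ge4$.
\end{theo}

The examples for (iii) come from metrics constructed by Apostolov and Cifarelli \cite{AC}; we only compute their decay. Next we find the exact gap between (i) and (ii).

\begin{theo}\label{gap}
In case (i) of Theorem \ref{main}, the volume growth is linear. In case (ii),
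$$\liminf_{r\to\infty}\frac{\log\Vol\, B(x_0,r)}{\log r}\ge2\qquad\text{and}\qquad\limsup_{x\to\infty}\rho R\ge1.$$
\end{theo}

For every $n\ge3$, both equalities hold on the product of the three-dimensional Bryant soliton with a flat torus.

\begin{cor}\label{cor-gap}
Let $(M^n,g,f)$ be a steady soliton with $\limsup_{x\to\infty}\rho R<1$. If (\ref{decay}) holds and $f$ is bounded below, then the curvature decays exponentially. If the sectional curvature is nonnegative, then the universal cover is $(\mathbb R^2,g_{cigar})\times\mathbb R^{n-2}$.
\end{cor}

Without a sign condition, exponential decay was known when $\rho|\Rm|$ is small at infinity \cite{MSW}, and more precisely when $\limsup\rho|\Rm|<\frac15$ \cite{Cha}; see also \cite{Hs} for integrable decay of the Ricci curvature. The second assertion replaces the constant $\varepsilon(n)$ of \cite[Theorem 1.3]{DZ1} by the optimal one. That assertion can also be deduced from the integral criterion of \cite{CMM}, which relies on the sign of the curvature. The first assertion fails if $f$ is not bounded below, or if $\limsup$ is replaced by $\liminf$ (Remark \ref{rem-sharp}).

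The next result applies in particular to the positively curved factor in the theorem of Deng and Zhu.

\begin{theo}\label{positive}
Let $(M^n,g,f)$, $n\ge3$, be a steady soliton with positive Ricci curvature satisfying (\ref{decay}). Then one of the following holds.

(i) $M$ is $\kappa$-noncollapsed, and $\Vol\,B(x_0,r)$ is comparable to $r^{\frac{n+1}2}$ for large $r$.

(ii) $M$ is collapsed, $n$ is even, and $\Vol\,B(x_0,r)=r^{\frac n2+o(1)}$.

In both cases $\limsup_{x\to\infty}\rho R\ge\lfloor\frac{n-1}2\rfloor$.
\end{theo}

The two cases are realized by the Bryant soliton and by Cao's soliton on $\mathbb C^{n/2}$ \cite{Ca}. They also show that the last bound is optimal for every $n$. By \cite{DZ2}, a $\kappa$-noncollapsed steady soliton with nonnegative curvature operator, positive Ricci curvature and $R\le C/\rho$ is rotationally symmetric. So the three-dimensional rigidity in \cite[Corollary 1.2]{DZ1} extends to all odd dimensions.

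\begin{cor}
An odd-dimensional steady soliton with nonnegative curvature operator, positive Ricci curvature and $R\le C/\rho$ is the Bryant soliton.
\end{cor}

We do not know whether the exponent of volume growth always exists and is a half-integer in case (ii) of Theorem \ref{main}.

We now explain the ideas. For Theorem \ref{main}, we follow \cite{DZ1} to spread the smallness of $\rho R$ from a point to a level set of $f$. Following the flow lines of $\nabla f$ then shows that the whole curvature tensor is small there, and a barrier argument passes from a sequence of level sets to all of them. The main difficulty in the other two theorems is that the level sets may collapse. In that situation an asymptotic shrinking soliton is not available in general; see \cite{KP} for homogeneous flows. Instead, we take a limit which does not collapse any further and find $d$ directions in it which expand, on average, like $\sqrt r$. Perelman's $\cF$-functional then forces the level sets to have volume at least $r^{d/2-o(1)}$.

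Section 2 contains the basic estimates, and Theorem \ref{main} is proved in Section 3. Section 4 treats the entropy and the collapsed limits. Theorems \ref{gap} and \ref{positive} are proved in Sections 5 and 6.

\section{Preliminaries and curvature estimates}

From now on we assume (\ref{decay}), and we enlarge $r_0$ when necessary. With $\Delta_f=\Delta+\langle\nabla f,\nabla\cdot\rangle$, we have the standard formulas
$$\Delta_ff=1,\quad \Delta_fR=-2|\Ric|^2,\quad\nabla R=-2\Ric(\nabla f),\quad\Delta_f|\Rm|\ge-c_n|\Rm|^2.$$
By \cite{Ch} and the strong maximum principle, $R>0$. Let $\phi_t$ be the flow of $-\nabla f$, so that $g(t)=\phi_t^*g$ is a Ricci flow. Since $|\nabla f|\le1$, Shi's local estimates give
\begin{align}\label{shi}
|\nabla^k\Rm|\le C_k\rho^{-1-\frac k2},\quad\forall~\rho\ge r_0.
\end{align}

The first part of the following lemma is essentially \cite[Lemma 4.4]{DZ1}.

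\begin{lem}\label{spread}
Suppose that $\rho_i=\rho(p_i)\to\infty$ and $\rho_iR(p_i)\to0$.

(1) There is $\delta>0$, independent of the sequence, such that for every $k$ we have $\rho_i^{1+k/2}|\nabla^k\Ric|(\phi_{-t}(y))\to0$, uniformly for $y\in B(p_i,\delta\sqrt{\rho_i})$ and $0\le t\le\delta\rho_i$.

(2) Fix $L>1$. If $0\le t_i\le L\rho_i$ and $\rho(\phi_{-t}(p_i))\ge\rho_i/L$ for $0\le t\le t_i$, then
$$\rho_i\big(|\Rm|(p_i)-|\Rm|(\phi_{-t_i}(p_i))\big)\to0.$$
\end{lem}

\begin{proof}
Pull back the flows $\rho_i^{-1}g(\rho_it)$, $t\in[-\frac14,0]$, by the exponential map of $\rho_i^{-1}g$ at $p_i$ to a Euclidean ball of small fixed radius $2\delta$. By (\ref{shi}), every subsequence has a further subsequence converging smoothly to a Ricci flow with $R\ge0$ and $R(0,0)=0$. The strong maximum principle gives $R\equiv0$, and hence $\Ric\equiv0$. This proves (1).

For (2), apply (1) successively at a bounded number of points of the flow line. Then integrate $|\partial_t|\Rm||\le C(|\nabla^2\Ric|+|\Ric||\Rm|)$, whose right side is $o(\rho_i^{-2})$ on $[-t_i,0]$.
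\end{proof}

Put $m=n-1$ and $\Sigma_r=\{f=r\}$. The next lemma is known \cite{DZ1,CZ}. We recall the proof to show that no sign condition enters.

\begin{lem}\label{level}
Suppose that $f$ is bounded below. Then $f/\rho\to1$ at infinity. For $r\ge r_0$, the flow of $\nabla f/|\nabla f|^2$ identifies $\Sigma_r$ with a closed connected manifold $\Sigma^m$, and the induced metrics $h_r$ satisfy
\begin{align}\label{almost}
\partial_rh_r=2\Ric(h_r)+2E,\qquad|\nabla^kE|\le C_kr^{-2-\frac k2},
\end{align}
$$|\nabla^k\Rm(h_r)|\le C_kr^{-1-\frac k2},\quad R(h_r)=R+O(r^{-2}),\quad{\rm diam}(h_r)\le C\sqrt r.$$
\end{lem}

\begin{proof}
Given $\varepsilon>0$, we have $|\nabla f|\ge1-\varepsilon$ outside a compact set. Since $f$ is bounded below, every downward flow line reaches this set. Thus $(1-\varepsilon)\rho-C_\varepsilon\le f\le\rho+C$. The level sets are connected because $M$ has only one end \cite{MW}.

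The second fundamental form of $\Sigma_r$ is $\Ric/|\nabla f|$, and $\partial_rh_r=2\Ric/|\nabla f|^2$ on $T\Sigma_r$. On any steady soliton, $\Rm(\nabla f,\cdot,\cdot,\nabla f)$ is a sum of contractions of $\nabla^2\Ric$ and $\Rm\otimes\Ric$ \cite[Lemma 3.1]{DZ1}. So the Gauss equation and (\ref{shi}) give all the estimates except the last.

By the second variation formula \cite[Lemma 8.3]{Pe}, the integral of $\Ric(h_r)$ along a minimizing geodesic is at most $Cr^{-1/2}$. Hence $D={\rm diam}(h_r)$ satisfies $D'\le Cr^{-1/2}+Cr^{-2}D$ almost everywhere, and $D\le C\sqrt r$.
\end{proof}

Let $a(r)=\Vol(\Sigma,h_r)$. By (\ref{almost}) and the coarea formula,
\begin{align}\label{area}
(\log a)'=\frac1{a}\int_{\Sigma_r}R+O(r^{-2}),\qquad\frac{d}{dr}\Vol\{f\le r\}=(1+o(1))\,a(r).
\end{align}

\section{Proof of Theorem \ref{main}}

\subsection{Potentials bounded below}
If $\liminf\rho R>0$, we are in case (ii). So it suffices to prove the following.

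\begin{prop}
If $f$ is bounded below and $\liminf_{x\to\infty}\rho R=0$, then (i) holds.
\end{prop}

\begin{proof}
Let $\theta(r)=r\max_{\Sigma_r}|\Rm|$. By (\ref{shi}), $|\theta'|\le Cr^{-1/2}$ almost everywhere.

\textit{Step 1: $\liminf\theta=0$.} Take $p_i\to\infty$ with $\rho R(p_i)\to0$ and put $r_i=f(p_i)$. Let $q_i$ be a maximum point of $|\Rm|$ on $\Sigma_{r_i}$. By the diameter estimate, a bounded number of applications of Lemma \ref{spread}(1) gives $r_iR(q_i)\to0$. Now $f(\phi_{-t}(q_i))\ge r_i+t/2$ for $t\ge0$. So for any fixed $L$, Lemma \ref{spread}(2) and (\ref{decay}) give
$$\theta(r_i)=r_i|\Rm|(\phi_{-Lr_i}(q_i))+o(1)\le\frac CL+o(1).$$
Hence $\theta(r_i)\to0$.

\textit{Step 2: $|\Rm|\le Ce^{-f/2}$.} Let $\varepsilon_0=1/(4c_n)$, and suppose that $\theta\le\varepsilon_0$ on an interval $[s,r]$ with $s\ge r_0$. On $\{s\le f\le r\}$, the function $|\Rm|$ is then a subsolution of $\Delta_f+\frac1{4f}$. From
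$$\Delta_f\psi(f)=\psi'(f)+(1-R)\psi''(f)$$
we see that $f^{-1/2}$ and $e^{-f/2}$ are positive strict supersolutions when $f>3$. The maximum principle therefore applies and gives
\begin{align}\label{barrier}
|\Rm|\le\frac{\theta(r)}{\sqrt{rf}}+\frac{\varepsilon_0}se^{-(f-s)/2}\quad\text{on }\{s\le f\le r\}.
\end{align}

We claim that $\theta\le\varepsilon_0$ near infinity. Otherwise, by Step 1, there are intervals $[s_i,r_i]$ with $s_i\to\infty$ on which $\theta\le\varepsilon_0$, such that $\theta(s_i)=\varepsilon_0$ and $\theta(r_i)\to0$. The bound on $\theta'$ shows that $r_i-s_i\to\infty$ and $\theta(s_i+2)\to\varepsilon_0$. But (\ref{barrier}) gives $\theta(s_i+2)\le\varepsilon_0/e+o(1)$. This proves the claim. Now fix a large $s$ in (\ref{barrier}) and let $r\to\infty$.

\textit{Step 3: the exact rate.} This step uses barriers as in \cite{CLY,Cha}. For large $f$,
$$\Delta_fe^{-f}=-Re^{-f},\qquad\Delta_fe^{-5f/4}\ge\tfrac14e^{-5f/4}.$$
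By Step 2, $|\Rm|$ is a subsolution of $\Delta_f+Ce^{-f/2}$. For large $f$, both $e^{-f}-e^{-5f/4}$ and $f^{-1/2}$ are positive strict supersolutions. Comparing $|\Rm|$ with $C'(e^{-f}-e^{-5f/4})+\varepsilon f^{-1/2}$ and letting $\varepsilon\to0$, we get $|\Rm|\le C'e^{-f}$.

It follows that $\Delta_f(e^{-f}+e^{-5f/4})\ge0\ge\Delta_fR$ near infinity. Both functions tend to zero, so $R\ge ce^{-f}$. Finally, $|\nabla f|^{-1}-1=O(e^{-f})$, and measuring the lengths of flow lines gives $|f-\rho|\le C$.
\end{proof}

\subsection{Potentials not bounded below}

\begin{prop}
If $f$ is not bounded below, then (iii) holds.
\end{prop}

\begin{proof}
Choose $q$ with $f(q)$ smaller than the infimum of $f$ on the compact set $\{R\ge\frac12\}$. Then $f(\phi_t(q))\le f(q)-t/2$ for $t\ge0$, and so $t/3\le\rho(\phi_t(q))\le2t$ for $t\ge t_0$. Thus $|\Rm(g(t))|\le C/t$ on $B_{g(t)}(q,\sqrt t)$ for large $t$. Write $d_t=d_{g(t)}(q,\cdot)$ and $\Box=\partial_t-\Delta_{g(t)}$. In the barrier sense,
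\begin{align}\label{dist}
\Box d_t^2\ge-C(1+d_t/\sqrt t).
\end{align}
This follows from the Laplacian comparison theorem where $d_t\le\sqrt t$, and from \cite[Lemma 8.3(a)]{Pe} elsewhere.

Let $\sigma=d_t^2/t$ and $\Psi=t^{-N}(1-\sigma)_+^2$. Where $\sigma<1$, (\ref{dist}) gives
$$\Box\Psi\le t^{-N-1}\big[-N(1-\sigma)^2+C(1-\sigma)-8\sigma\big]<0$$
if $N$ is large. Since $\Box R\ge0$, we obtain $R\ge c\Psi$ for large $t$. So $R(\phi_t(q))\ge ct^{-N}$, which is the last assertion of (iii).

Now suppose that $|\Rm|\ge c/\rho$ near infinity. We first show that $\liminf\rho R>0$. Otherwise take $p_i$ as in Lemma \ref{spread}. Let $t_i$ be the first time at which $\rho(\phi_{-t}(p_i))/\rho_i$ equals $\frac c{2A}$ or $\frac{2A}c$. Until then $f$ increases at rate at least $\frac12$, while $|f|\le\rho+C$. Hence $t_i\le C\rho_i$. At $\phi_{-t_i}(p_i)$ the quantity $\rho_i|\Rm|$ is at least $2A$ or at most $c/2$, whereas at $p_i$ it lies in $[c,A]$. This contradicts Lemma \ref{spread}(2).

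So $v=1/R\le C(1+\rho)$ on $M$. Along the Ricci flow, $\Box v\le-2/n$. Consider the compact region $\{T\le t\le KT,\ d_t\le L\sqrt T\}$, where $T\ge L^2$ is large. There $v\le C_0t$, with $C_0$ independent of $K,L,T$. Fix $K>n(C_0+1)$ and put
$$\Phi=v+\frac tn-\frac{(C_0+1)K}{L^2}\,d_t^2.$$
By (\ref{dist}), $\Box\Phi<0$ if $L$ is large. On the parabolic boundary, $\Phi\le(C_0+1)T$. Hence $KT/n\le\Phi(q,KT)\le(C_0+1)T$, a contradiction.
\end{proof}

\subsection{Examples}
The product of the cigar with a flat torus satisfies (i), and the Bryant soliton satisfies (ii). For (iii), fix $\alpha>0$, let $F(\xi)=\xi-\alpha e^{\alpha-\xi}$ and $G(\eta)=\eta$, and consider for $\xi>\alpha$, $\eta<0$ the metric
\begin{align}\label{ortho}
g=(\xi-\eta)\Big(\frac{d\xi^2}F-\frac{d\eta^2}G\Big)+\frac{F(dt+\eta\,dz)^2-G(dt+\xi\,dz)^2}{\xi-\eta},\qquad f=\xi+\eta.
\end{align}
The soliton equation holds because $F'+F$ and $G'+G$ are the same affine function. Up to scaling, these are the solitons of \cite[Corollary 1.5]{AC}. They extend to complete solitons on $\mathbb C^2$, with the origin at $(\xi,\eta)=(\alpha,0)$. We compute
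$$R=\Delta f=\frac{F'-G'}{\xi-\eta}=\frac{\alpha e^{\alpha-\xi}}{\xi-\eta},\qquad|\nabla(\xi-\eta)|^2=|\nabla f|^2=\frac{F-G}{\xi-\eta}=1-R.$$
Thus $\rho\ge\xi-\eta-C$. Put $\xi=\alpha+x^2$ and $\eta=-y^2$. Since $F\ge x^2$, the first term of (\ref{ortho}) is at most $4(\alpha+x^2+y^2)(dx^2+dy^2)$. Integrating along rays in the $(x,y)$-plane gives $\rho/(\xi-\eta)\to1$. Hence $\limsup\rho R=\alpha$.

A four-dimensional steady soliton with $R\to0$ satisfies $|\Rm|\le CR$ \cite{Cha}, so (\ref{decay}) holds. Clearly $f$ is not bounded below. Taking products with flat tori completes the proof of Theorem \ref{main}. \qed

\begin{rem}\label{rem-sharp}
{\rm In this example $\alpha$ can be arbitrarily small, so there is no gap if $f$ is not bounded below. The solitons of Cao type on $\mathbb C^2$ in \cite{AC} are given by (\ref{ortho}) with $F(x)=G(x)=x-\beta+e^{-x}$, $\beta>1$, on the region $x_-<\eta<x_+<\xi$, where $x_\pm$ are the zeros of $F$. Here $f$ is bounded below and $R=(e^{-\eta}-e^{-\xi})/(\xi-\eta)$. So (ii) holds with $\liminf\rho R=e^{-x_+}$, which tends to $0$ as $\beta\to\infty$.}
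\end{rem}

\section{Entropy estimate and limits of level sets}

In this section we are in case (ii) of Theorem \ref{main}. Passing to a double cover, we assume that $M$ is oriented. We have $R(h_r)\ge c/r$, and in particular $m\ge2$. The constants $c,C$ do not depend on the parameters $r,s,T$ below.

\subsection{Entropy estimate}
Fix $r\ge r_0$ and consider the metrics $r^{-1}h_{sr}$, $s\ge1$. They satisfy (\ref{almost}) in the variable $s$, with $|E|\le Cr^{-1}s^{-2}$. Solve the linear parabolic equation
$$\partial_s(e^{-u}dV)=(\Delta e^{-u})\,dV,$$
starting from the constant probability density at $s=1$. Pull everything back by the flow of $\nabla u$, and call the resulting metrics $g_s$. Then $\nu=e^{-u}dV_{g_s}$ is independent of $s$, and
\begin{align}\label{modified}
\partial_sg_s=2(S+E),\qquad S=\Ric+{\rm Hess}\,u.
\end{align}
Let $\mu_s$ be the normalized volume measure of $g_s$, so that $\nu=\mu_1$. We write $\|\cdot\|$ for the norm of $L^2(\nu)$ taken with $g_s$.

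\begin{lem}\label{entropy}
For all $T\ge1$,
\begin{align}
&\int\log\frac{d\nu}{d\mu_T}\,d\nu\le C,\label{e1}\\
&a(Tr)\le CT^{m/2}a(r),\label{e2}\\
&\int_1^T2s\|S\|^2ds\le\log\frac{a(Tr)}{a(r)}+C.\label{e3}
\end{align}
\end{lem}

\begin{proof}
Let $\cF=\int(R+|\nabla u|^2)d\nu=\int{\rm tr}\,S\,d\nu\ge0$ and $H=\int u\,d\nu$. Then $H'=\cF+O(s^{-2})$, and Perelman's variation formula \cite[\S1.1]{Pe} gives
\begin{align}\label{F}
\cF'=-2\int\langle S,S+E\rangle d\nu\le-(2-s^{-1/2})\|S\|^2+Cs^{-7/2}.
\end{align}
As $\cF^2\le m\|S\|^2$, the function $y=s\cF$ satisfies
$$sy'\le y-\frac{2-s^{-1/2}}my^2+Cs^{-3/2},\qquad y(1)\le C.$$
So $y\le C$. It follows that $(s(y-\frac m2))'\le Cs^{-1/2}$ wherever $y\ge\frac m2$, and hence $y\le\frac m2+Cs^{-1/2}$.

The metrics $T^{-1}g_T$ have uniformly bounded curvature and diameter. So their normalized volume measures satisfy a uniform logarithmic Sobolev inequality \cite{SC}, and
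$$0\le\log\Vol(g_T)-H(T)=\int\log\frac{d\nu}{d\mu_T}d\nu\le CT\|\nabla u\|^2\le Cy(T).$$
This proves (\ref{e1}). It also gives $\log\frac{a(Tr)}{a(r)}=\int_1^T\cF ds+O(1)$, which implies (\ref{e2}).

Multiplying (\ref{F}) by $s^{1/2}$ and integrating by parts, we get $\int_1^Ts^{1/2}\|S\|^2ds\le C$. Multiplying by $s$ instead, we then get $\int_1^T2s\|S\|^2ds\le\int_1^T\cF ds+C$. This is (\ref{e3}).
\end{proof}

\subsection{Collapsed limits}
We denote by $FU$ the bundle of oriented orthonormal frames of $U$ with its canonical metric. A Killing field $V$ lifts to $FU$, and its lift has squared length $|V|^2+|\nabla V|^2$. For a space $\ft$ of Killing fields with a given basis, let $w_\ft$ and $W_\ft$ be the volumes of the parallelepipeds spanned by the basis and by its lift. We regard both as functions on $U$.

We use the following structure theorem of Fukaya \cite{F1,F2} and Cheeger--Fukaya--Gromov \cite{CFG}, in the language of \cite[\S5]{Lo}. For part (4), see also \cite{Ro,PRT}.

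\begin{theo}\label{collapse}
Let $\Sigma_i$ be closed connected oriented $m$-manifolds with uniform bounds on the diameter and on each $|\nabla^k\Rm|$. After passing to a subsequence, the exponential charts at the points of a fine net converge smoothly to a Riemannian manifold $U^m$, and the transition maps converge to a closed pseudogroup $\cG$ of local isometries of $U$. Moreover:

(1) $Y=FU/\cG$ is a closed Riemannian manifold, and it is the Gromov--Hausdorff limit of $F\Sigma_i$. The limit of $\Sigma_i$ is $X=U/\cG=Y/SO(m)$.

(2) The Killing fields whose flows lie in $\cG$ form a locally constant sheaf $\fn$ of nilpotent Lie algebras, of some dimension $l$. The $\cG$-orbits are locally the $\fn$-orbits.

(3) The normalized volume measures of $F\Sigma_i$ converge to $W_\fn\,dV_Y$, for suitably normalized local bases of $\fn$. Those of $\Sigma_i$ converge to its projection $\mu$ to $X$.

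(4) Suppose that the $\Sigma_i$ are simply connected. Then, after a change of the metrics which tends to zero in $C^\infty$, an $l$-torus $\mathbb T$ acts isometrically on $\Sigma_i$ for large $i$, and freely on $F\Sigma_i$. A basis of its Killing fields converges to a global $\cG$-invariant basis of $\fn$, and $F\Sigma_i/\mathbb T$ converges smoothly to $Y$.
\end{theo}

We record some consequences. If $V\in\fn$ vanishes at a point, then ${\rm ad}_V$ is skew-symmetric on $1$-jets at that point. It is also nilpotent, so $V$ is central. At a point of a principal orbit, $\nabla V$ then vanishes on both the tangent space and the normal space of the orbit, so $V=0$. Hence the principal orbits have dimension $l$, and $b:=\dim X=m-l$.

Let $X_{reg}$ be the set of principal orbits, which has full $\mu$-measure, and let $\cH$ be its Riemannian measure. Locally, $dV_U$ is $w_\fn\,d\cH$ times a Haar measure, and $dV_{FU}$ is $W_\fn\,dV_Y$ times the same Haar measure. Therefore
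\begin{align}\label{mu}
d\mu=k_0\,w_\fn\,d\cH,
\end{align}
where $k_0$ is the volume of $SO(m)$ divided by the order of the finite principal isotropy group. Finally, the identity $\nabla^2V=\Rm*V$ for Killing fields gives, for any subspace $\ft\subset\fn$,
\begin{align}\label{transport}
|\nabla\log W_\ft|\le C(m)(1+\sup|\Rm|).
\end{align}

Now take $r=r_i\to\infty$ in \S4.1, and apply Theorem \ref{collapse} to the metrics $g_1$. On each compact interval of $s$, parabolic estimates bound $u-u|_{s=1}$ and all its derivatives uniformly in $i$. By (\ref{modified}), the same is true for $g_s$. So along a subsequence we obtain $\cG$-invariant limits $g_s$ and $u$ on $U$, defined for all $s\ge1$, with
$$\partial_sg_s=2S,\qquad R(g_s)>0.$$
The pseudogroup $\cG$ and the sheaf $\fn$ are the same for all $s$. We may assume that
$$a_\infty(T)=\lim_{i\to\infty}a(Tr_i)/a(r_i)$$
exists. Then (\ref{e1}) and (\ref{e3}) hold for the limit measures on $X$, with $a_\infty(T)$ in place of $a(Tr)/a(r)$.

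Let $Y_T$ denote $Y$ with the metric induced by $T^{-1}g_T$. It is the limit of the frame bundles of $(\Sigma,(Tr_i)^{-1}h_{Tr_i})$. So the spaces $Y_T$ have a uniform lower bound on curvature and a uniform upper bound on diameter. The next lemma, which uses an argument of Pliss type, selects a limit that does not collapse further.

\begin{lem}\label{select}
Let $\epsilon\in\{1,-1\}$ and $\beta\in\mathbb R$, and suppose that
$$\liminf_{r\to\infty}\epsilon\Big(\frac{\log a(r)}{\log r}-\beta\Big)<0.$$
Then there are a limit as above, constants $\delta,c>0$ and $T_j\to\infty$ such that
$$\epsilon\Big(\frac{\log a_\infty(T_j)}{\log T_j}-\beta\Big)\le-\delta,\qquad\Vol(Y_{T_j})\ge c.$$
\end{lem}

\begin{proof}
By (\ref{area}), $\varphi(x)=\epsilon(\log a(e^x)-\beta x)$ is Lipschitz. Call a sequence $x_i\to\infty$ \textit{descending} if, for some $\delta>0$,
$$\limsup_{i\to\infty}\big(\varphi(x_i+y)-\varphi(x_i)\big)\le-\delta y,\quad\forall~y\ge0.$$
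Such sequences exist. Indeed, for small $\delta$ the Lipschitz function $\psi=\varphi+\delta x$ has $\liminf\psi=-\infty$. Choose $z_i>i$ with $\psi(z_i)<\psi(i)-i$, and let $x_i$ be a maximum point of $\psi$ on $[i,z_i]$. Then $z_i-x_i\to\infty$, so $x_i$ is descending.

Among the descending sequences for which the frame bundles of $r_i^{-1}h_{r_i}$, $r_i=e^{x_i}$, converge, choose one whose limit has the least dimension. Pass to a subsequence as above. Then $\varphi_\infty(y)=\lim(\varphi(x_i+y)-\varphi(x_i))\le-\delta y$, which gives the first inequality for every $T>1$.

Let $y_j$ be a maximum point of $\varphi_\infty(y)+\delta y/2$ on $[j,\infty)$, and put $T_j=e^{y_j}$. Suppose that $\Vol(Y_{T_j})\to0$ along a subsequence. Then a further subsequence of $Y_{T_j}$ converges to a space $Y'$ of smaller dimension \cite[\S10]{BGP}. If $i(j)$ grows fast enough, the sequence $x_{i(j)}+y_j$ is descending with constant $\delta/2$, and its frame bundles converge to $Y'$. This contradicts the minimality of the dimension.
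\end{proof}

\section{Proof of Theorem \ref{gap}}

We keep the notation of Section 4, and let $\ft$ be one of the following.

(a) $\ft=0$.

(b) $X$ is an interval, and $\ft$ is the isotropy algebra at one endpoint, continued over the interior of $X$.

(c) $\Sigma$ is simply connected, and $\ft$ is the isotropy algebra at some point.

An element $V$ of the isotropy algebra at $x$ has $|\nabla V|^2(x)=-{\rm tr}\,(\nabla V(x))^2$. Since $\nabla V(x)$ is the linearization of $V$ at a zero, this norm does not depend on the metric. We use a basis of $\ft$ which is orthonormal for it.

The functions $w_\ft$ and $W_\ft$ are well defined on $X_{reg}$. In case (c) this follows from Theorem \ref{collapse}(4). In case (b), the center of $\fn$ defines a flat bundle over $Y$. Over the $SO(m)$-orbit $O$ corresponding to the endpoint, the isotropy algebras form a flat subbundle with a parallel inner product. The complement in $Y$ of the orbit over the other endpoint deformation retracts to $O$, so this subbundle and its inner product extend uniquely to it.

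For every metric $T^{-1}g_T$ we have $W_\ft(x)=1$. So (\ref{transport}) and the diameter bound give
\begin{align}\label{Wt}
C^{-1}\le W_\ft\le C\quad\text{on }X_{reg},\text{ for the metric }T^{-1}g_T.
\end{align}

\begin{prop}\label{key}
Let $d=b+\dim\ft$. If $T_j\to\infty$ and $\Vol(Y_{T_j})\ge c$, then
$$\liminf_{j\to\infty}\frac{\log a_\infty(T_j)}{\log T_j}\ge\frac d2.$$
\end{prop}

\begin{proof}
We may assume $d>0$, since $a_\infty\ge1$. On $X_{reg}$, define the finite measures $d\sigma_s=w_\ft\,d\cH$, computed with the metric $g_s$. At a regular point $x$, the subspaces $\fn(x)\supset\ft(x)$ of $T_xU$ do not depend on $s$. Hence $\partial_s\log(d\sigma_s/d\sigma_1)$ is the trace of $S$ on the $d$-dimensional space $\ft(x)\oplus\fn(x)^\perp$, and it is at most $\sqrt d\,|S|$. By the Cauchy--Schwarz inequality and (\ref{e3}),
\begin{align}\label{upper}
\int\log\frac{d\sigma_T}{d\sigma_1}d\nu\le\sqrt d\int_1^T\|S\|ds\le\Big(\frac d2\log T\Big)^{\frac12}\big(\log a_\infty(T)+C\big)^{\frac12}.
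\end{align}

For a lower bound, take $T=T_j$ and compute with the metric $T^{-1}g_T$. Normalize the bases of $\fn$ as in Theorem \ref{collapse}(3), so that $\int_{Y_T}W_\fn=1$. Then $W_\fn\le C$, by (\ref{transport}) and $\Vol(Y_T)\ge c$. The quadratic form $|V|^2$ on $\fn$ is dominated by $|V|^2+|\nabla V|^2$, and the same holds for the induced forms on $\fn/\ft$. Therefore
$$\frac{w_\fn}{w_\ft}\le\frac{W_\fn}{W_\ft}\le C,$$
where we used (\ref{Wt}). By (\ref{mu}) and scaling, this gives $d\mu_T\le CT^{-d/2}d\sigma_T$. Using (\ref{e1}) and Jensen's inequality, we obtain
\begin{align*}
\int\log\frac{d\sigma_T}{d\sigma_1}d\nu&=\int\log\frac{d\sigma_T}{d\mu_T}d\nu-\int\log\frac{d\nu}{d\mu_T}d\nu+\int\log\frac{d\nu}{d\sigma_1}d\nu\\
&\ge\frac d2\log T-C-\log\sigma_1(X_{reg}).
\end{align*}
The proposition follows by comparing this with (\ref{upper}).
\end{proof}

\begin{lem}\label{two}
In every limit, $\ft$ can be chosen so that $d\ge2$.
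\end{lem}

\begin{proof}
If $b\ge2$, use (a). If $b=1$ and some isotropy algebra is nonzero, then it lies over an endpoint of the interval $X$, and we use (b). We show that the remaining cases contradict $R(g_1)>0$.

In these cases every orbit is locally a nilpotent Lie group with a left-invariant metric, so its scalar curvature $R_{orb}$ is nonpositive. This excludes $b=0$. If $b=1$, the orbits are parallel hypersurfaces. Let $t$ be a local signed distance, and let ${\rm II}$ and $h$ be their second fundamental form and mean curvature. Then
$$R=R_{orb}-2\partial_th-h^2-|{\rm II}|^2.$$
The function $h^2$ is smooth and $\cG$-invariant, so it attains a maximum. Either $h\equiv0$, or $h\neq0$ at the maximum point. In both cases $\partial_th=0$ there, and so $R\le0$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
In case (i), $|\partial_rh_r|\le Ce^{-r}$. So $a(r)$ has a positive limit, and the volume growth is linear.

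In case (ii), suppose that $\liminf\log a(r)/\log r<1$. Lemma \ref{select}, with $\epsilon=\beta=1$, gives a limit which contradicts Proposition \ref{key} and Lemma \ref{two}. Hence $a(r)\ge r^{1-o(1)}$. Both conclusions now follow from (\ref{area}) and $f/\rho\to1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-gap}]
The first assertion follows from Theorems \ref{main} and \ref{gap}. If the sectional curvature is nonnegative, then (\ref{decay}) holds, and $f$ is bounded below by \cite[Lemma 2.1]{DZ1}. So the curvature decays exponentially. Among the cases of \cite[Theorem 1.1]{DZ1}, only the product of the cigar with a Euclidean space remains.
\end{proof}

\section{Proof of Theorem \ref{positive}}

Suppose that $\Ric>0$ and $n\ge3$. At a maximum point of $R$ we have $\Ric(\nabla f)=0$, so $\nabla f=0$ there. Thus $f$ is strictly convex and has a minimum, and $\Sigma$ is diffeomorphic to $\mathbb S^m$. As in \cite{DZ1}, case (i) of Theorem \ref{main} cannot occur. Indeed, the metrics $h_r$ would have bounded diameter and curvature tending to zero, so $\Sigma$ would be aspherical by Gromov's theorem \cite{G}. Hence Sections 4 and 5 apply.

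By (\ref{e2}), either $a(r)$ is comparable to $r^{m/2}$, or
\begin{align}\label{collapsed}
r^{-m/2}a(r)\to0.
\end{align}
The following proposition determines the growth in the second case. Its proof uses two known ideas. The first is that collapsing a simply connected manifold produces a noncompact direction in the limit \cite{PRT}. The second is the monotonicity of the norm of a class of closed $1$-forms under the Ricci flow \cite{IK}.

\begin{prop}\label{exact}
If (\ref{collapsed}) holds, then $m$ is odd and $a(r)=r^{\frac{m-1}2+o(1)}$.
\end{prop}

\begin{proof}
If $m$ is even, the Chern--Gauss--Bonnet formula gives $2\le Cr^{-m/2}a(r)$. So $m$ is odd and $m\ge3$.

Consider any limit as in Section 4. By (\ref{collapsed}), $l\ge1$. By Borel's formula \cite[Chapter XIII]{Bo}, a torus acting on a sphere has a subtorus of codimension at most one with a fixed point. Applying this to the actions in Theorem \ref{collapse}(4) and passing to the limit, we find an isotropy algebra $\ft\subset\fn$ with $\dim\ft\ge l-1$. So $d\ge m-1$. Lemma \ref{select} with $\epsilon=1$ and Proposition \ref{key} now give $a(r)\ge r^{\frac{m-1}2-o(1)}$.

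For the upper bound, by Lemma \ref{select} with $\epsilon=-1$, it suffices to prove that in any limit
\begin{align}\label{goal}
a_\infty(T)\le CT^{\frac{m-1}2}\quad\text{whenever }\Vol(Y_T)\ge c,
\end{align}
with $C$ independent of $T$.

\textit{Step 1: an exact component of the curvature form.} Here $\fn$ is abelian. Let $\vartheta$ be the $\fn$-valued $1$-form on $FU$ given by orthogonal projection onto the lifted Killing fields. Then $d\vartheta$ descends to a closed $\fn$-valued $2$-form $\Omega$ on $Y$, whose cohomology class does not depend on the invariant metric. For the metric $g_1$, the form $\Omega$ is the limit of the curvature forms $\Omega_i$ of the principal $\mathbb T$-bundles $F\Sigma_i\to Y$. Here we identify the Lie algebra of $\mathbb T$ with $\fn$ by means of the convergent bases.

Let $\Lambda_i\subset\fn$ be the lattice of $\mathbb T$. Its covolume tends to zero, because the volumes of the fibers do. Since $F\Sigma_i\cong SO(m+1)$, the homotopy sequence reads
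$$0\to\pi_2(Y)\to\Lambda_i\to\mathbb Z_2\to\pi_1(Y)\to0,$$
and the map $\pi_2(Y)\to\Lambda_i$ is integration of $\Omega_i$, up to sign. So $\pi_2(Y)$ has rank $l$, and the determinants of the linear maps $\pi_2(Y)\otimes\mathbb R\to\fn$ defined by $\Omega_i$ tend to zero. Hence there is a nonzero $\lambda\in\fn^*$ such that $\lambda(\Omega)$ vanishes on $\pi_2(Y)$. As $\pi_1(Y)$ is finite, $\lambda(\Omega)$ is exact.

\textit{Step 2: a closed $1$-form.} Suppose that $\Vol(Y_T)\ge c$, and compute with the metric $T^{-1}g_T$. Let $|\lambda|_T$ be the norm of $\lambda$ dual to $|V|^2+|\nabla V|^2$ at some point. By (\ref{transport}), applied to lines in $\fn$, the choice of point changes it by at most a uniform factor.

All derivatives of a lifted Killing field are bounded by a multiple of its length. Thus $|\lambda(\Omega)|\le C|\lambda|_T$, and O'Neill's formula bounds the curvature of $Y_T$ and all its derivatives. So the manifolds $Y_T$ with volume at least $c$ form a precompact family in $C^\infty$. By Hodge theory, $\lambda(\Omega)=d\zeta$ with $|\zeta|\le C|\lambda|_T$. By averaging, we may take $\zeta$ to be $SO(m)$-invariant.

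The form $\lambda(\vartheta)-\zeta$ on $FU$ is closed and $SO(m)$-invariant. It therefore vanishes on $[\mathfrak{so}(m),\mathfrak{so}(m)]=\mathfrak{so}(m)$. So it descends to a closed $\cG$-invariant $1$-form $\omega$ on $U$, with
\begin{align}\label{omega}
\omega(V)=\lambda(V)\quad\forall~V\in\fn,\qquad|\omega|_{g_T}\le CT^{-1/2}|\lambda|_T.
\end{align}
In particular $\lambda$ vanishes on $\ft$, and so $\ft=\ker\lambda$. Fix $V_0\in\fn$ with $\lambda(V_0)=1$.

\textit{Step 3: monotonicity.} For $1\le s\le T$, let $\omega_s=\omega+d\chi_s$, where $\chi_s$ is the $\cG$-invariant solution of
$$-\partial_s\chi_s={\rm div}\,\omega_s-\omega_s(\nabla u),\qquad\chi_T=0,$$
with respect to $g_s$. This solution exists because the equation lifts to an $SO(m)$-invariant linear parabolic equation on the closed manifold $Y$. The Bochner formula and $\partial_sg_s=2S$ give
$$\big(-\partial_s-\Delta+\langle\nabla u,\nabla\cdot\rangle\big)|\omega_s|^2=-2|\nabla\omega_s|^2\le0.$$
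Since $X$ is compact, $\max|\omega_1|_{g_1}\le\max|\omega|_{g_T}$. But $\omega_1(V_0)=1$. So (\ref{omega}) yields $|\lambda|_T\ge c'\sqrt T$, with $c'>0$ independent of $T$.

Finally, use the fixed basis of $\fn$ formed by the basis of $\ft$ and $V_0$. For the metric $T^{-1}g_T$, (\ref{Wt}) gives $W_\fn\le CW_\ft/|\lambda|_T\le CT^{-1/2}$. The ratio $dV_{g_T}/dV_{g_1}$ equals the corresponding ratio of the measures $w_\fn\,d\cH$. So by (\ref{mu}) and scaling,
$$a_\infty(T)=\int\frac{dV_{g_T}}{dV_{g_1}}\,d\mu_1={\rm const}\cdot T^{m/2}\int_{Y_T}W_\fn\,dV\le CT^{\frac{m-1}2}.$$
This is (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Suppose that $a(r)$ is comparable to $r^{m/2}$. Then the volume estimate in (i) follows from (\ref{area}). If $|\Rm|\le\tau^{-2}$ on a ball $B(p,\tau)$, then $\tau\le C\sqrt{1+\rho(p)}$, because $R\ge c/(1+\rho)$. By Lemma \ref{level} and volume comparison, balls of radius $\tau\le C\sqrt r$ in $\Sigma_r$ have volume at least $c\tau^m$. The coarea formula then gives $\Vol\,B(p,\tau)\ge\kappa\tau^n$ for $p$ outside a compact set. On a compact set this bound is clear. So (i) holds.

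Otherwise (\ref{collapsed}) holds. Then balls of radius $c\sqrt r$ centered on $\Sigma_r$ have volume $o(r^{n/2})$, so $M$ is collapsed. The rest of (ii) follows from Proposition \ref{exact} and (\ref{area}).

By (\ref{area}) again, $\limsup\rho R\ge\frac{n-1}2$ in case (i), and $\limsup\rho R\ge\frac{n-2}2$ in case (ii), where $n$ is even.
\end{proof}

\end{document}
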